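\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\K}{\mathbb C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Abelian subalgebras of the Kohno--Drinfeld Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguirre, Felder and Veselov identified the variety of abelian
subalgebras of maximal dimension in the degree one part of the
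Kohno--Drinfeld Lie algebra $\ft_n$ with $\bar M_{0,n+1}$. We classify
all maximal abelian subalgebras of $\ft_n$, with no assumption on
degree, homogeneity or dimension. Each of them is assembled along a
unique tree from pieces of two kinds: spans of Gaudin Hamiltonians, and
planes containing the centre. We deduce that, for any bound on the
degree, the irreducible components of the variety of abelian
subalgebras of maximal dimension are products of projective spaces and
moduli spaces of stable rational curves. We also determine the
centraliser of every element of $\ft_n$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\ft_n$ be the complex Lie algebra with generators $t_{ij}=t_{ji}$,
$1\leq i\neq j\leq n$, and relations
\[
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0,
\]
in which different letters stand for different indices. It was
introduced by Kohno \cite{Kohno} and Drinfeld \cite{Drinfeld} and is
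the infinitesimal version of the pure braid group. It is graded,
$\ft_n=\oplus_{d\geq1}\ft_n^d$, and we call the elements of $\ft^1_n$
\emph{linear}. For distinct complex numbers $z_1,\dots,z_n$ the Gaudin
Hamiltonians \cite{Gaudin}
\[
H_i(z)=\sum_{j\neq i}\frac{t_{ij}}{z_i-z_j}
\]
span an abelian subalgebra $G_n(z)$ of dimension $n-1$. Aguirre, Felder
and Veselov \cite{AFV} proved that $n-1$ is the largest dimension of an
abelian subalgebra contained in $\ft_n^1$, and that those of this
dimension form a smooth subvariety of the Grassmannian, isomorphic to
the moduli space $\bar M_{0,n+1}$ of stable rational curves.

This theorem has two hypotheses: the subalgebra consists of linear
elements, and its dimension is as large as possible. In this paper we
remove both. Call a subset of $\ft_n$ irreducible if it commutes with
none of the elements $c_S=\sum_{\{i,j\}\subset S}t_{ij}$,
$2\leq|S|<n$. Our main result (Theorem \ref{t-main}) says that
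\emph{an irreducible abelian subalgebra of $\ft_n$ either has dimension
at most one modulo the centre, or is contained in some $G_n(z)$}, and
that every maximal abelian subalgebra is in a unique way a direct sum
of irreducible ones, placed at the vertices of a tree. The subalgebras
are not assumed to be graded.

We give two applications. The first is a description of the variety of
abelian subalgebras of dimension $n-1$ consisting of elements of degree
at most $d$. Its irreducible components are smooth and explicit, and
for $n\geq4$ one of them is $\bar M_{0,n+1}$ (Theorem \ref{t-variety}).
The second is a formula for the centraliser of an arbitrary element
(Theorem \ref{t-cent}).

The proofs rest on a description of the kernel of $\ad\xi$,
$\xi\in\ft_n$, on the free Lie algebra generated by
$t_{1n},\dots,t_{n-1,n}$ (Theorem \ref{t-fix}), which is proved in the
Appendix. The main tool is the graded version of Turaev's intersection
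pairing of loops in a punctured disc \cite{Turaev}, see
\cite{Massuyeau}. Informally, we show that every non-linear Lie element
has essential self-intersections. The idea of detecting
self-intersections by such loop operations is familiar in surface
topology, see for instance \cite{CK}.

Limits of Gaudin subalgebras go back to Vinberg \cite{Vinberg}. The
description of the closure of the family $G_n(z)$ has been extended to
Coxeter arrangements in \cite{AFV2} and to inhomogeneous Gaudin models
in \cite{IKR}. The subalgebras of holonomy Lie algebras studied there
lie in degree one. In higher degrees, the earlier results known to us
concern particular centralisers: that of the free ideal above, found by
Cohen and Prassidis \cite{CP}, and that of $t_{12}$, found by Alekseev,
Enriquez and Torossian \cite[Appendix A]{AET}.

Our model was the theory of abelian subgroups of mapping class groups
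of Birman, Lubotzky and McCarthy \cite{BLM} and the description of
centralisers of braids by Gonz\'alez-Meneses and Wiest \cite{GW}. In
this analogy $c_S$ is a Dehn twist and our rigid elements are the
pseudo-Anosov braids. Those results depend on Nielsen--Thurston theory
and are not used here. The answers also differ, since an irreducible
abelian group of pure braids has rank at most two. Our theorem shows
that the algebras $G_n(z)$ are the only exceptions to the corresponding
statement for $\ft_n$.

\section{Classification of abelian subalgebras}
It is convenient to index the generators by a finite set $I$ with
$n\geq2$ elements, and to write $\ft_I$ and $G_I(z)$. If $S$ has one
element we put $\ft_S=0$ and $c_S=0$. A subset $S\subset I$ is called
\emph{proper} if $2\leq|S|<n$. Two subsets \emph{overlap} if they meet
and neither contains the other.

We use two standard facts. The first \cite{Kohno,Drinfeld} is that for
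$o\in I$
\[
\ft_I=\ff_o\rtimes\ft_{I\sm o},
\]
where $\ff_o$ is the free Lie algebra on the $t_{oi}$, $i\neq o$. Thus
for every $S\subset I$ the algebra $\ft_S$ is a subalgebra of $\ft_I$,
and there is a projection $\ft_I\to\ft_S$ killing the other generators.
The second is the Shirshov--Witt theorem that subalgebras of free Lie
algebras are free \cite{Reutenauer}. In particular two linearly
independent elements of $\ff_o$ freely generate a free subalgebra. By
induction, abelian subalgebras of $\ft_I$ have dimension at most $n-1$,
and the centre of $\ft_I$ is $\K c_I$. Note also that $\ad\xi$ raises
the lowest degree, so it is nilpotent on any finite dimensional
subspace that it preserves.

Let $I/S$ be the partition of $I$ into $S$ and singletons. The formula
\begin{equation}\label{e-cable}
t_{PQ}\mapsto\sum_{p\in P,\,q\in Q}t_{pq}
\end{equation}
defines a homomorphism $\ft_{I/S}\to\ft_I$. It is injective, since
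forgetting all but one point of $S$ is a left inverse. Its image
commutes with $\ft_S$ and projects to zero in $\ft_S$. So we have a
subalgebra $\ft_S\oplus\ft_{I/S}\subset\ft_I$, which commutes with
$c_S$. For a linear element $y=\sum y_{ij}t_{ij}$,
\begin{equation}\label{e-linear}
[y,c_S]=0\iff
\text{$y_{ij}$ is independent of $i\in S$, for each $j\notin S$.}
\end{equation}
Indeed, the condition is necessary by projection to three indices, and
it says that $y\in\ft_S\oplus\ft_{I/S}$. In particular $c_S$ and
$c_{S'}$ commute if and only if $S$ and $S'$ do not overlap.

A \emph{tree} is a family $\cS\ni I$ of pairwise non-overlapping
subsets of $I$ with at least two elements, called its vertices. The
\emph{children} of $S\in\cS$ are the maximal sets among the vertices
and singletons strictly contained in $S$. They form a partition $I_S$
of $S$ into $k_S\geq2$ parts, and $\sum_S(k_S-1)=n-1$. Two vertices are
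joined by an edge if one is a child of the other. Iterating the above
construction, we see that \eqref{e-cable} defines an embedding
\[
\ft_\cS=\bigoplus_{S\in\cS}\ft_{I_S}\subset\ft_I .
\]

\begin{defn}
An element or a subset of $\ft_I$ is \emph{reducible} if it commutes
with $c_S$ for some proper $S$, and \emph{irreducible} otherwise. An
element is \emph{rigid} if it is irreducible and belongs to no
$G_I(z)$.
\end{defn}

\begin{exa}\label{ex-gaudin}
The algebra $G_I(z)$ consists of the elements
\[
\sum_i\alpha_iH_i(z)=\sum_{\{i,j\}}\frac{\alpha_i-\alpha_j}{z_i-z_j}\,t_{ij}.
\]
It has dimension $n-1$ and so is maximal abelian. If such an element is
reducible, then by \eqref{e-linear} the points $(z_i,\alpha_i)$ are
collinear and the element is central. Thus $G_I(z)$ and all its
non-central elements are irreducible.
\end{exa}

\begin{exa}\label{ex-three}
A non-linear element with an irreducible homogeneous component is
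rigid, so rigid elements exist for all $n\geq3$. For $n=3$ we have
$\ft_I=\K c_I\oplus\ff_o$, and the maximal abelian subalgebras
correspond to the lines in $\ff_o$. The lines of linear elements form
$\bar M_{0,4}=\mathbb P^1$, and all other lines are spanned by rigid
elements.
\end{exa}

Here and below, maximal means maximal under inclusion.

\begin{thm}\label{t-main}
{\rm(i)} The irreducible maximal abelian subalgebras of $\ft_I$ are the
algebras $G_I(z)$ and the planes $\K c_I\oplus\K a$ with $a$ rigid.

{\rm(ii)} The maximal abelian subalgebras of $\ft_I$ are the sums
\[
A=\bigoplus_{S\in\cS}A_S\subset\ft_\cS,
\]
where $\cS$ is a tree and each $A_S$ is an irreducible maximal abelian
subalgebra of $\ft_{I_S}$. The tree and the summands are determined by
$A$: the tree consists of the sets $S$ with $|S|\geq2$ and $c_S\in A$.
\end{thm}

\begin{rem}
The proof works over any algebraically closed field of characteristic
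zero. Unlike the proof in \cite{AFV}, it does use the characteristic.
It also uses terms of highest degree, and we make no claim about the
completion of $\ft_n$.
\end{rem}

We turn to the proof. Given $o\in I$, we write $I'=I\sm o$ and
$\ff=\ff_o$, and we let $\pi\colon\ft_I\to\ft_{I'}$ be the projection.
We put
\[
x_i=t_{oi},\qquad x_S=\sum_{i\in S}x_i,\qquad u_\xi=\xi-\pi(\xi)\in\ff.
\]
Let $V$ be the span of the $x_i$, let $T=U\ff$ be its tensor algebra and
let $T_+=VT$. For a subspace $W\subset V$ let $\ff(W)$ be the Lie
subalgebra generated by $W$. By the Poincar\'e--Birkhoff--Witt (PBW)
theorem,
\begin{equation}\label{e-pbw}
\ff\cap WT=\ff(W)=\ff\cap TW.
\end{equation}
The \emph{intersection pairing} is the bilinear operation on $T_+$
given by
\[
(px_i)\circ(x_jq)=\delta_{ij}\,px_iq,\qquad p,q\in T.
\]
On $V=\K^{I'}$ it is the pointwise product.

\begin{lem}\label{l-inv}
Let $\xi\in\ft_I$, and let $\delta$ be the derivation $\ad\xi$ of $T$.
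For $p,q\in T_+$,
\[
\delta(p\circ q)=(\delta p)\circ q+p\circ(\delta q)
+p\,(u_\xi\circ q)-(p\circ u_\xi)\,q .
\]
\end{lem}

\begin{proof}
For $\xi\in\ff$ expand the commutators. For $\xi\in\ft_{I'}$ the claim
is that $\delta$ is a derivation of $\circ$. It suffices to check this
for $\xi=t_{ij}$ and for generators $p,q$. It then follows directly
from $\delta x_i=-\delta x_j=[x_i,x_j]$ and $\delta x_k=0$, $k\neq i,j$.
\end{proof}

Let $\ff^\xi_o$ be the centraliser of $\xi$ in $\ff_o$, and let
$\fn_o^\xi$ be the subalgebra of elements of $\ff_o$ killed by a power
of $\ad\xi$. The next theorem is proved in the Appendix, using only
what precedes it.

\begin{thm}\label{t-fix}
Let $\xi\in\ft_I$.

{\rm(i)} If $\dim\fn_o^\xi\geq2$, then $\fn_o^\xi=\ff_o^\xi$, and this
algebra is generated by $x_{S_1},\dots,x_{S_k}$ for some disjoint
nonempty subsets $S_j\subset I'$.

{\rm(ii)} If $\xi$ commutes with a non-linear element $a\in\ff_o$, then
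$\dim\ff_o^{\xi-\gamma a}\geq2$ for some $\gamma\in\K$.
\end{thm}

\begin{cor}\label{c-fix}
If $\xi$ commutes with a nonzero linear element of $\ff_o$, then
$\fn_o^\xi=\ff_o^\xi$, and this algebra is generated by linear elements.
\end{cor}

We first compute the centraliser of $c_S$. For $|S|=2$ it is the one
found in \cite{AET}.

\begin{lem}\label{l-twist}
Let $|S|\geq2$. An element killed by a power of $\ad c_S$ lies in
$\ft_S\oplus\ft_{I/S}$. In particular, an element which normalises a
subalgebra containing $c_S$ in its centre commutes with $c_S$.
\end{lem}

\begin{proof}
We use induction on $|I\sm S|$, the case $S=I$ being trivial. Choose
$o\notin S$. Since $\pi$ maps $\ft_S\oplus\ft_{I/S}$ onto
$\ft_S\oplus\ft_{I'/S}$, it is enough to treat elements of $\ff_o$. As
$[c_S,x_S]=0$, the claim follows from Corollary \ref{c-fix} and
\eqref{e-linear}. An element as in the last assertion is killed by
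$(\ad c_S)^2$.
\end{proof}

Contracting a minimal vertex and using induction, we see that $\ft_\cS$
is the centraliser of $\{c_S:S\in\cS\}$. We shall also need the
following observation. The sets $R\notin\cS$, $|R|\geq2$, which overlap
no vertex of $\cS$ are exactly the unions of the members of a proper
subset $J\subset I_S$, for some $S\in\cS$. For such $R$ the difference
between $c_R$ and $c_J\in\ft_{I_S}$ is central in $\ft_\cS$. So for
$a=\sum a_S\in\ft_\cS$
\begin{equation}\label{e-union}
[a,c_R]=0\iff[a_S,c_J]=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-main}{\rm(ii)}]
Let $A$ be maximal abelian. The sets $S$ with $|S|\geq2$ and $c_S\in A$
form a tree $\cS$, and $A\subset\ft_\cS$. By maximality $A$ is the sum
of its projections $A_S$, and these are maximal abelian. They are
irreducible by \eqref{e-union}.

Conversely, a sum $A$ as in the statement contains all $c_S$,
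$S\in\cS$. So its centraliser lies in $\ft_\cS$ and equals $A$. If
$c_R\in A$ and $|R|\geq2$, then $R$ overlaps no vertex, and $R\in\cS$ by
\eqref{e-union}.
\end{proof}

\begin{lem}\label{l-loop}
Let $S\subset I'$ be nonempty. If $\xi\in\ft_I$ commutes with $x_S$,
then it commutes with $c_S$ and with $c_{S\cup o}=c_S+x_S$.
\end{lem}

\begin{proof}
We may assume that $|S|\geq2$. For $i\in S$,
\[
\Bigl[x_S,\sum_{k\neq i}y_kt_{ik}\Bigr]=
\sum_{k\in S\sm i}y_o[t_{io},t_{ik}]+\sum_{k\in I'\sm S}y_k[t_{io},t_{ik}].
\]
By Corollary \ref{c-fix}, the centraliser of $x_S$ in the ideal $\ff_i$
is therefore generated by the $t_{ik}$, $k\in S\sm i$. These
centralisers are normalised by $\xi$, and together they generate
$\ft_S$. Now apply Lemma \ref{l-twist}.
\end{proof}

\begin{prop}\label{p-mal}
Let $A$ be an irreducible maximal abelian subalgebra and let
$\xi\in A\sm\K c_I$. Then $\ff_o^\xi=A\cap\ff_o$ for every $o\in I$.
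\end{prop}

\begin{proof}
The algebra $A$ normalises $\ff_o^\xi$. If $\dim\ff_o^\xi\leq1$, then
$A$ acts on it by zero, and the claim follows by maximality.

Otherwise $\ff_o^\xi$ is generated by $x_{S_1},\dots,x_{S_k}$ as in
Theorem \ref{t-fix}. Let $Z$ be its centraliser in $\ft_I$ and put
$S_0=\{o\}\cup S_1\cup\dots\cup S_k$. The elements
$c_{S_0},\dots,c_{S_k}$ lie in $Z$, and they are central in $Z$ by Lemma
\ref{l-loop}. Since $A$ normalises $Z$, it commutes with them by Lemma
\ref{l-twist}. Irreducibility forces $S_0=I$ and $|S_j|=1$ for
$j\geq1$. Thus $\xi$ commutes with all $x_i$, and by Lemma
\ref{l-loop} with all $t_{ij}$. So $\xi$ is central, a contradiction.
\end{proof}

The next lemma compares two commutative lifts of a subalgebra of
$\ft_{I'}$. Let $A\subset\ft_I$ be abelian, and let $\xi\mapsto\xi'$ be
a linear map from $A$ to an abelian subalgebra of $\ft_I$, such that
$v_\xi=\xi-\xi'\in\ff$. Let $W\subset V$ be such that all $\xi'$
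normalise $\ff(W)$. The commuting operators
\[
\nabla_\xi\,p=\xi'p-p\,\xi=[\xi',p]-p\,v_\xi
\]
on $T\subset U\ft_I$ make $M_W=T/WT$ an $A$-module.

\begin{lem}\label{l-koszul}
If $v_\xi\notin\ff(W)$, then $\nabla_\xi$ is injective on $M_W$. If the
map $v\colon A\to\ff/\ff(W)$ has rank at least two, then
$H^1(A,M_W)=0$.
\end{lem}

\begin{proof}
The associated graded space of $M_W$ for the PBW filtration is the
polynomial ring $\Sym(\ff/\ff(W))$, on which $\nabla_\xi$ induces
multiplication by $-v_\xi$. This gives the first claim.

Let $v_\xi,v_\zeta$ be independent modulo $\ff(W)$, and let $\kappa$ be
a cocycle, so that $\nabla_\xi\kappa(\zeta)=\nabla_\zeta\kappa(\xi)$. If
$\kappa(\xi)\neq0$, its symbol is then divisible by $v_\xi$, and we can
lower its filtration degree by subtracting a coboundary. So we may
assume that $\kappa(\xi)=0$. Then $\nabla_\xi$ kills all values of
$\kappa$, and $\kappa=0$.
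\end{proof}

\begin{prop}\label{p-main}
An irreducible maximal abelian subalgebra $A\subset\ft_I$ of dimension
at least three is one of the algebras $G_I(z)$.
\end{prop}

\begin{proof}
We use induction on $n$. The hypothesis implies $n\geq4$. Fix $o\in I$.

Suppose first that $A\cap\ff$ contains an element $L\neq0$, which then
spans it. Take $\xi\in A$ independent of $c_I$ and $L$. By Proposition
\ref{p-mal}, $\ff_o^{\xi-\gamma L}=\K L$ for all $\gamma$. So $L$ is
linear by Theorem \ref{t-fix}(ii), say $L=\sum\ell_ix_i$. By the same
proposition, $\ff_i^L\subset A$ for all $i$. If $\ell_i=\ell_j$ with
$i\neq j$, this gives $t_{ij}\in A$. If $\ell_i=0$, it gives
$c_I-c_{I\sm i}\in A$. Both contradict irreducibility. So the numbers
$z_o=0$, $z_i=-1/\ell_i$ are defined and distinct, and $L=H_o(z)$. Now
$H_i(z)\in\ff_i^L\subset A$ for all $i$, whence $A=G_I(z)$.

Suppose now that $A\cap\ff=0$. We shall reach a contradiction. Since
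$\dim\pi(A)\geq3$, the induction hypothesis, applied to a maximal
abelian subalgebra containing $\pi(A)$, leaves two cases. In each of
them we choose lifts $\xi'$ of $\pi(\xi)$, linear in $\xi\in A$, and an
element $L\in V$.
\begin{enumerate}
\item[(a)] $\pi(A)\subset\ft_S\oplus\ft_{I'/S}$ for a proper subset $S$
of $I'$. Put $\hat S=S\cup o$ and $L=x_S$. The map $\pi$ is an
isomorphism from $\ft_S\oplus\ft_{I/\hat S}$ to
$\ft_S\oplus\ft_{I'/S}$, and we take
$\xi'\in\ft_S\oplus\ft_{I/\hat S}$.
\item[(b)] $\pi(A)\subset G_{I'}(z)$. Extend $z$ by a number $z_o$
different from the $z_i$, put $L=H_o(z)$ and take $\xi'\in G_I(z)$.
\end{enumerate}
In both cases the $\xi'$ commute with each other and with $L$. If
$v_\xi\in\K L$, then $\xi$ commutes with $L\notin A$, so $\xi\in\K c_I$
by Proposition \ref{p-mal}. Hence $v\colon A\to\ff/\K L$ has rank at
least two, and
\begin{equation}\label{e-h1}
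H^1(A,M_{\K L})=0 .
\end{equation}

\emph{Case} (a). Let $W_1$ be spanned by the $x_i$, $i\in S$, and let
$W_2$ be spanned by $x_S$ and the $x_j$, $j\in I'\sm S$. By Corollary
\ref{c-fix} and \eqref{e-linear}, $\ff(W_1)$ and $\ff(W_2)$ are the
centralisers in $\ff$ of $c_{\hat S}$ and $c_S$. The $\xi'$ commute with
$c_{\hat S}$ and $c_S$, so they normalise both algebras. Since
$W_1\cap W_2=\K L$ and $W_1+W_2=V$, we have the Mayer--Vietoris sequence
of $A$-modules
\[
0\to M_{\K L}\to M_{W_1}\oplus M_{W_2}\to\K\to0,
\]
with trivial action on $\K$. By \eqref{e-h1}, one of the modules
$M_{W_k}$ has a nonzero invariant. By Lemma \ref{l-koszul},
$v_\xi\in\ff(W_k)$ for all $\xi\in A$. So $A$ commutes with $c_{\hat S}$
or with $c_S$, contradicting irreducibility.

\emph{Case} (b). We claim that $\xi\mapsto L\circ u_\xi$ is a cocycle
with values in $M_{\K L}$. Let $D_\xi=\ad\pi(\xi)$. Then
$\nabla_\xi p=D_\xi p+u_{\xi'}p-p\,u_\xi$ and $D_\xi L=[L,u_{\xi'}]$. As
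$D_\xi$ is a derivation of $\circ$,
\[
\nabla_\xi(L\circ u_\zeta)\equiv L\circ(D_\xi u_\zeta-u_\zeta u_\xi)\pmod{LT}.
\]
The right side is symmetric in $\xi,\zeta$ because $[\xi,\zeta]=0$. This
proves the claim.

By \eqref{e-h1} there is $p\in M_{\K L}$ with
$L\circ u_\xi=\nabla_\xi p$ for all $\xi\in A$. Give $M_{\K L}$ the
grading by length of words, and let $\xi\in A$ be non-central, with
highest degree $m$. If $m=1$, the operator $\nabla_\xi$ is homogeneous
of degree one and injective. If $m\geq2$, its part of highest degree is
right multiplication by a nonzero element of $\ff$ of degree $m$, which
is also injective by the proof of Lemma \ref{l-koszul}. So $\nabla_\xi$
raises the highest degree by exactly $m$. Since $L\circ u_\xi$ has
degree at most $m$, the element $p$ is a scalar.

Now let $\xi\in A$ be arbitrary. Write $\xi'=\sum\alpha_iH_i(z)$ and
$u_\xi=\sum x_iu_i$ with $u_i\in T$. We have $L\circ u_\xi+p\,v_\xi=Lh$
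for some $h\in T$. Comparing first letters gives
\begin{equation}\label{e-final}
\bigl(1+p(z_o-z_i)\bigr)u_i=p(\alpha_o-\alpha_i)+h,\qquad i\in I'.
\end{equation}
At most one of the factors on the left vanishes. Hence in each positive
degree the components of the $u_i$ are multiples of a single element.
So each component of $u_\xi$ of degree at least two lies in $wT$ for
some $w\in V$, and it vanishes by \eqref{e-pbw}. Thus the $u_i$ and $h$
are scalars.

If $p=0$, all $u_i$ are equal and $A$ commutes with $c_{I'}$. If
$p\neq0$, put $y=z_o+1/p$, a number independent of $\xi$. Then
\eqref{e-final} reads $(y-z_i)u_i=\beta-\alpha_i$, with $\beta$
independent of $i$. If $y=z_k$ for some $k\in I'$, then
$\beta=\alpha_k$, and $A$ commutes with $t_{ok}$ by \eqref{e-linear}. If
not, $A$ is contained in the Gaudin algebra of the configuration in
which $z_o$ is replaced by $y$. It is then equal to this algebra, so
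$A\cap\ff\neq0$. Each possibility is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}{\rm(i)}]
For $n=2$ we have $\ft_I=G_I(z)$, so let $n\geq3$. By Proposition
\ref{p-main}, an irreducible maximal abelian subalgebra other than a
$G_I(z)$ is a plane $\K c_I\oplus\K a$. The element $a$ is irreducible,
and by maximality it lies in no $G_I(z)$. Conversely, a maximal abelian
subalgebra containing a rigid element $a$ is irreducible and is not a
$G_I(z)$, so it equals $\K c_I\oplus\K a$. The algebras $G_I(z)$ were
treated in Example \ref{ex-gaudin}.
\end{proof}

\section{The variety of abelian subalgebras of maximal dimension}
In Theorem \ref{t-main} we have $\dim A_S\leq k_S-1$, with equality
exactly when $A_S$ is a Gaudin algebra or $k_S=3$. Summing over the
vertices gives the following.

\begin{cor}\label{c-max}
The abelian subalgebras of $\ft_n$ of dimension $n-1$ are the sums of
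Theorem \ref{t-main} in which $A_S$ is of the form $G_{I_S}(z)$ whenever
$k_S\neq3$.
\end{cor}

Let $X_n^d$ be the reduced subvariety formed by the abelian subalgebras
in the Grassmannian of $(n-1)$-planes in
$\ft_n^1\oplus\dots\oplus\ft_n^d$. The theorem of \cite{AFV} says that
$X_n^1\simeq\bar M_{0,n+1}$. By Example \ref{ex-three}, $X_3^d$ is the
projective space $\mathbf P_d$ of Lie polynomials of degree at most $d$
in two variables. Call a vertex $S$ \emph{ternary} if $k_S=3$.

\begin{thm}\label{t-variety}
Let $d\geq2$. The irreducible components of $X_n^d$ are in bijection
with the trees in which every edge has a ternary endpoint. The
component corresponding to $\cS$ is isomorphic to
\[
\prod_{k_S=3}\mathbf P_d\times\prod_{k_S\neq3}\bar M_{0,k_S+1}.
\]
In particular, for $n\geq4$ the variety $X^1_n\simeq\bar M_{0,n+1}$ is
an irreducible component of $X_n^d$.
\end{thm}

\begin{proof}
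For any tree $\cS$, let $Y_\cS$ be the set of sums $\oplus A_S$ with
$A_S\in X_3^d$ at ternary vertices and $A_S\in X^1_{k_S}$ at the others.
Taking direct sums is a closed embedding of a product of Grassmannians
into a Grassmannian. So $Y_\cS$ is a closed irreducible subvariety of
$X_n^d$, isomorphic to the displayed product. By Corollary \ref{c-max}
these subvarieties cover $X_n^d$. If $\cS'$ is obtained from $\cS$ by
contracting an edge with no ternary endpoint, then
$Y_\cS\subset Y_{\cS'}$. So the trees of the statement suffice to cover
$X_n^d$.

Let $\cS$ be such a tree and suppose that $Y_\cS\subset Y_{\cS'}$.
Choose $A\in Y_\cS$ whose summands are all irreducible, and are not
contained in degree one at the ternary vertices. Since $A$ contains
$c_S$ for $S\in\cS'$, Theorem \ref{t-main} gives $\cS'\subset\cS$. If
$\cS'\neq\cS$, a ternary vertex of $\cS$ is merged into a vertex of
$\cS'$ with at least four children. The summand of $A$ at this vertex is
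not contained in degree one, which contradicts $A\in Y_{\cS'}$.
\end{proof}

For example, if $d\geq2$ then $X_4^d$ consists of the quintic del Pezzo
surface $\bar M_{0,5}$ and ten copies of $\mathbf P_d$, one through each
of its ten lines.

\section{Centralisers}
For $a\in\ft_I$ let $Z(a)$ be its centraliser, and let $\cM(a)$ be the
family of sets $S$ with $|S|\geq2$ and $[a,c_S]=0$. The members of
$\cM(a)$ which overlap no other member form a tree $\cS(a)$. It plays
the role of the canonical reduction system of \cite{BLM}. For linear $a$
it is, by \eqref{e-linear}, the modular decomposition of a weighted
graph, which goes back to Gallai \cite{Gallai}.

\begin{thm}\label{t-cent}
Let $a\in\ft_I$, and write $a=\sum_{S\in\cS(a)}a_S$ with
$a_S\in\ft_{I_S}$. Then $Z(a)=\oplus_SZ_S$, where for each $S$ one of the
following holds:
\begin{enumerate}
\item $a_S$ is central in $\ft_{I_S}$, and $Z_S=\ft_{I_S}$;
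\item $a_S$ is a non-central element of some $G_{I_S}(z)$, and
$Z_S=G_{I_S}(z)$;
\item $a_S$ is rigid, and $Z_S=\K c_{I_S}\oplus\K a_S$.
\end{enumerate}
\end{thm}

\begin{lem}\label{l-overlap}
Let $S,S'\in\cM(a)$ overlap, and put $P=S\sm S'$, $Q=S\cap S'$,
$R=S'\sm S$ and $U=S\cup S'$. Then $a$ belongs to the subalgebra
\[
\mathfrak z=\ft_P\oplus\ft_Q\oplus\ft_R\oplus\K c_U\oplus\ft_{I/U}.
\]
\end{lem}

\begin{proof}
For linear $a$ this follows from \eqref{e-linear}. In general we use
induction on $n$. If $n=3$, then $a$ is central. Otherwise choose $o$
whose removal leaves $P,Q,R$ nonempty. Since $\pi$ maps $\mathfrak z$
onto the analogous subalgebra of $\ft_{I'}$, we may assume that
$a\in\ff_o$. Each of $c_S,c_{S'}$ commutes with a nonzero element of $V$.
By Corollary \ref{c-fix} their centralisers in $\ff_o$ have the form
$\ff(W)$ and $\ff(W')$. So $a\in\ff(W\cap W')$, which lies in
$\mathfrak z$ by the linear case.
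\end{proof}

\begin{lem}\label{l-prime}
If $\cS(a)=\{I\}$, then $a$ is irreducible or central.
\end{lem}

\begin{proof}
Suppose that $a$ is reducible. A maximal proper member $S$ of $\cM(a)$
overlaps another member. In Lemma \ref{l-overlap} we then have
$U\in\cM(a)$, so $U=I$. After subtracting a multiple of $c_I$, we
therefore have $a\in\oplus_j\ft_{P_j}$ for a partition of $I$ into at
least two parts $P_j$. Take such a partition with as many parts as
possible.

If a part $S$ has at least two elements, it belongs to $\cM(a)$ and so
overlaps some $S'\in\cM(a)$. Apply Lemma \ref{l-overlap} to this pair.
The coefficient of $c_U$ is the coefficient of $t_{pr}$ in $a$, for
$p\in P$ and $r\in R$, and this is zero. So the projection of $a$ to
$\ft_S$ lies in $\ft_P\oplus\ft_Q$, and the partition can be refined.
Hence all parts are singletons and $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cent}]
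The centraliser $Z(a)$ is the union of the maximal abelian subalgebras
$A$ containing $a$. Let $\cS\subset\cM(a)$ be the tree of such an $A$.
Suppose that $R\in\cS(a)$ is not in $\cS$. Then $R$ is the union of a
proper subset of $I_S$ for some $S\in\cS$. By \eqref{e-union} the
component of $a$ in $A_S$ is reducible, so it is central by Theorem
\ref{t-main} and Example \ref{ex-gaudin}. The union of a child of $S$
inside $R$ and a child outside $R$ then belongs to $\cM(a)$ and overlaps
$R$, which is impossible. Thus $\cS(a)\subset\cS$. It follows that
$Z(a)\subset\ft_{\cS(a)}$, and so $Z(a)$ is the sum of the centralisers
of the $a_S$ in $\ft_{I_S}$.

Let now $S\in\cS(a)$. By \eqref{e-union}, a proper member of $\cM(a_S)$
corresponds to a set $R\in\cM(a)\sm\cS(a)$, which overlaps some
$R'\in\cM(a)$. The set $R'$ overlaps no vertex of $\cS(a)$ and is not a
vertex itself. So it is a union of children of a vertex, and this vertex
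is $S$ because $R'$ overlaps $R$. Thus $\cS(a_S)=\{I_S\}$, and $a_S$ is
central or irreducible by Lemma \ref{l-prime}.

If $a_S$ is rigid, its centraliser is given by Theorem \ref{t-main}(i).
If it is a non-central element of $G_{I_S}(z)$, the same theorem shows
that every maximal abelian subalgebra containing it consists of linear
elements. Its centraliser is then a subalgebra contained in degree one.
So it is abelian, and equal to $G_{I_S}(z)$.
\end{proof}

\appendix

\section{Fixed subalgebras of the free Lie algebra}
Here we prove Theorem \ref{t-fix}. For $p\in T$ we write $\bar p$ for the
homogeneous component of highest degree. We shall use the following
consequence of the PBW theorem: if the leading terms of an ordered basis
of $\ff$ again form a basis, then the ordered monomials have linearly
independent leading terms.

For $\phi\in V^*$ and $p\in T_+$, let $p_\phi$ and ${}_\phi p$ be the
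contractions of $\phi$ with the last and with the first letter of $p$.
Let $\partial_\phi$ be the derivation of $T$ with
$\partial_\phi w=\phi(w)$, $w\in V$. It kills $[\ff,\ff]$. Thus, if
$g=\sum g_\alpha w_\alpha\in[\ff,\ff]$ with $w_\alpha\in V$, then
\begin{equation}\label{e-der}
\sum(\partial_\phi g_\alpha)w_\alpha=-g_\phi .
\end{equation}
Reversal of words preserves $\ff$, so statements about last letters have
mirror images for first letters.

The \emph{support} of $g\in\ff$ is the smallest $W\subset V$ with
$g\in\ff(W)$. By \eqref{e-pbw}, $g_\phi=0$ if and only if $\phi$ vanishes
on $\supp g$. If $g,h\in\ff$ are linearly independent, then
\begin{equation}\label{e-supp}
\supp[g,h]=\supp g+\supp h.
\end{equation}
Indeed $[g,h]_\phi=gh_\phi-hg_\phi$, and $gT\cap hT=0$ because $T$ is a
free module over the free associative algebra generated by $g$ and $h$.

\begin{lem}\label{l-last}
Let $g\in\ff$ be homogeneous of degree at least two. If
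$g_\psi=\Lambda w$ with $\psi\in V^*$, $\Lambda\in T$ and $w\in\supp g$,
then $\psi(w)=0$.
\end{lem}

\begin{proof}
Suppose that $\psi(w)=1$. Then $g_\psi\neq0$, and we can write
$\Lambda=\Lambda'w^j$ with $\Lambda'\notin Tw$. Take $\phi=\psi$ in
\eqref{e-der} and contract the last letter with $\psi$. This gives
$\partial_\psi(\Lambda w)=-\Lambda$, that is,
\[
(\partial_\psi\Lambda')w^{j+1}+(j+2)\Lambda'w^j=0.
\]
Hence $\Lambda'\in Tw$, a contradiction.
\end{proof}

The next proposition is the precise form of the statement that
non-linear Lie elements have essential intersections.

\begin{prop}\label{p-cross}
Let $g,h\in\ff$ be homogeneous of degrees $d,d'\geq2$, with the same
support $W$. If $\partial_\phi(g\circ h)\in gT+Th$, then
$\phi(w\circ w')=0$ for all $w,w'\in W$.
\end{prop}

\begin{proof}
Choose a basis $(w_\alpha)$ of $W$, and write $g=\sum g_\alpha w_\alpha$
and $h=\sum w_\beta h_\beta$. The $g_\alpha$ are linearly independent,
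and so are the $h_\beta$. Let $\partial_\phi(g\circ h)=gp+qh$, with $p$
and $q$ homogeneous of degrees $d'-2$ and $d-2$. By \eqref{e-der} and its
mirror image, this equation reads
\[
\sum_{\alpha,\beta}\phi(w_\alpha\circ w_\beta)\,g_\alpha h_\beta=
\sum_\beta(g_\phi\circ w_\beta+qw_\beta)\,h_\beta+
\sum_\alpha g_\alpha\,(w_\alpha\circ{}_\phi h+w_\alpha p).
\]
View it in $V^{\otimes(d-1)}\otimes V^{\otimes(d'-1)}$. By linear
independence, the first bracket on the right lies in the span of the
$g_\alpha$, and the second in the span of the $h_\beta$. So there are
bilinear forms $B,B'$ on $W$ such that, for $w,w'\in W$,
\begin{gather}
g_\phi\circ w+qw=g_{B(\cdot,w)},\qquad
w\circ{}_\phi h+wp={}_{B'(w,\cdot)}h,\label{e-B}\\
\phi(w\circ w')=B(w,w')+B'(w,w').\notag
\end{gather}
Here linear forms on $W$ are extended arbitrarily to $V$.

The elements $f\in V$ with $f\circ W\subset W$ form a unital subalgebra
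of $(V,\circ)=\K^{I'}$. It consists of the functions that are constant on
the parts of some partition of $I'$, and $W$ is the sum of the subspaces
$x_P\circ W$ over the parts $P$. Write
$g_\phi+qx_{I'}=\sum\Lambda_ix_i$. Then
\[
g_{B(\cdot,w)}=\sum_i\Lambda_i\,(x_i\circ w),
\]
and the left side lies in $TW$. Applying linear forms to the first $d-2$
letters, we see that $\Lambda_i$ depends only on the part containing $i$.
So for $w\in x_P\circ W$ we have $g_{B(\cdot,w)}\in Tw$, and $B(w,w)=0$ by
Lemma \ref{l-last}. In the same way the second equation \eqref{e-B} gives
$B'(w,w)=0$. Hence the symmetric form $\phi(w\circ w')$ vanishes on each
$x_P\circ W$. Products of elements of different summands are zero.
\end{proof}

\begin{lem}\label{l-tensor}
Let $X_i$ be endomorphisms of vector spaces $E_i$ over a field. If
$X_1+\dots+X_r$ kills a nonzero $\theta\in E_1\otimes\dots\otimes E_r$,
then $\theta\in E'_1\otimes\dots\otimes E_r'$ for nonzero finite
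dimensional $X_i$-invariant subspaces $E_i'\subset E_i$.
\end{lem}

\begin{proof}
Let $E_i'$ consist of the contractions of $\theta$ with linear forms on
the product of the other factors.
\end{proof}

\begin{lem}\label{l-double}
Let $0\neq a\in\ff$, $\tau=\ad a$ and $N=\ff/\K a$.
\begin{enumerate}
\item $N$ is a torsion-free $\K[\tau]$-module, and the PBW filtration of
$T/(aT+Ta)$ has quotients $\Sym^rN/\tau\Sym^rN$.
\item If $qa\in\ff+aT$, then $q\in\K+\ff+aT$.
\item $\ff\cap(aT+Ta)=\K a+[a,\ff]$.
\end{enumerate}
\end{lem}

\begin{proof}
An eigenvector of $\tau$ in $N$ would give a two-dimensional subalgebra
of $\ff$. So $N$ is torsion-free, and by Lemma \ref{l-tensor} $\tau$ is
injective on $\Sym^rN\subset N^{\otimes r}$ for $r\geq1$. On $T/aT$ we
have $\tau q=-qa$, and the PBW filtration $F_r$ of $T/aT$ has quotients
$\Sym^rN$. Hence $\tau q\in F_r$ implies $q\in F_r$, for $r\geq0$. This
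proves (1) and (2). Claim (3) follows from (2) and $\ff\cap aT=\K a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-fix}{\rm(i)}]
Put $\delta=\ad\xi$ and $\fn=\fn_o^\xi$. If a nonzero polynomial in
$\delta$ maps $f\in\ff$ into $\fn$, then $f$ lies in a finite dimensional
invariant subspace, so $f\in\fn$. Thus $\ff/\fn$ has no nonzero finite
dimensional $\delta$-invariant subspace.

\emph{Step 1. For linearly independent $g,h\in\fn$ we have}
\begin{equation}\label{e-closed}
g\circ h\in U\fn+gT+Th .
\end{equation}
Let $s$ be a variable. The operator $\exp(s\delta)$ is an automorphism of
the free $\K[s]$-module $\fn[s]$. Let $g_s,h_s$ be the images of $g,h$,
and put
\[
J=(U\fn)[s]+g_sT[s]+T[s]h_s.
\]
The derivation $\nabla=\delta-d/ds$ kills $g_s$ and $h_s$ and preserves
$J$. By Lemma \ref{l-inv}, $\nabla(g_s\circ h_s)\in J$. It suffices to
show that $\nabla$ is injective on $T[s]/J$, since we can then set $s=0$.

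Choose an ordered $\K[s]$-basis of $\ff[s]$ which begins with $g_s$, ends
with $h_s$ and contains a basis of $\fn[s]$. Then $J$ is spanned by the
ordered monomials which contain $g_s$ or $h_s$, or have all their factors
in $\fn[s]$. Let $E$ and $E_0$ be the quotients of $\ff[s]$ and $\fn[s]$
by $\K[s]g_s+\K[s]h_s$. The PBW filtration of $T[s]/J$ has quotients
$\Sym^rE/\Sym^rE_0$, $r\geq1$, with symmetric powers taken over $\K[s]$.
Taking the differential of a polynomial embeds this quotient into
\[
\Sym^{r-1}E\otimes_{\K[s]}E/E_0=\Sym^{r-1}E\otimes_\K\ff/\fn,
\]
where $\nabla$ acts as $\nabla\otimes1+1\otimes\delta$. This operator is
injective by Lemma \ref{l-tensor}.

\emph{Step 2. The space $W=\fn\cap V$ is closed under $\circ$, and
$\fn=\ff(W)$.}
Let $\bar\fn$ be the graded subalgebra spanned by the leading terms of
elements of $\fn$. Its part of degree one is $W$. Property
\eqref{e-closed} passes to $\bar\fn$, for independent homogeneous
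$g,h\in\bar\fn$. To see this, take an ordered homogeneous basis of $\ff$
which begins with $g$, ends with $h$ and contains a basis of $\bar\fn$.
Lift its elements in $\bar\fn$ to $\fn$. For the lifts of $g,h$, the
right side of \eqref{e-closed} is spanned by ordered monomials, and we
can take the component of degree $\deg g+\deg h-1$.

Choose a homogeneous $f\in\bar\fn$ whose support $W_1$ has the largest
possible dimension. By \eqref{e-supp}, $\bar\fn\subset\ff(W_1)$. Take a
homogeneous $f'\in\bar\fn$ independent of $f$. Then $g=[f,f']$ and
$h=[f,g]$ are independent and have support $W_1$. If $\phi$ vanishes on
$W$, then $\partial_\phi$ kills $U\bar\fn$, so
$\partial_\phi(g\circ h)\in gT+Th$. Proposition \ref{p-cross} now gives
\[
W_1\circ W_1\subset W\subset W_1 .
\]
Thus $W_1$ is a subalgebra of $\K^{I'}$, and so is spanned by idempotents
$x_{S_1},\dots,x_{S_k}$ with disjoint $S_j$. In particular
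$W_1=W_1\circ W_1=W$. From $\bar\fn\subset\ff(W)\subset\fn$ we get
$\fn=\ff(W)$ by induction on the degree.

\emph{Step 3. Each $e=x_{S_j}$ is killed by $\delta$.}
We have $\delta e\in\ff(W)$ and $W\circ e=\K e$. So Lemma \ref{l-inv},
applied to $e=e\circ e$, gives $\delta e\in eT+Te$. As $\delta e$ has no
linear term, Lemma \ref{l-double} gives $\delta e=[e,v]$ for some
$v\in\ff$. Hence $\delta(e^r)\in[T,T]$ for all $r\geq1$, and
$f=\exp(\delta)e$ satisfies $f^r-e^r\in[T,T]$.

Suppose that $\delta e\neq0$. Then $\bar f$ has degree at least two, and
$\bar f^{\,r}\in[T,T]$ for all $r$. Let $m$ be a word occurring in
$\bar f$, and let $b_1,\dots,b_l$ be the coefficients in $\bar f$ of its
distinct cyclic rotations. The sum of the coefficients of the distinct
rotations of $m^r$ vanishes on $[T,T]$. So $b_1^r+\dots+b_l^r=0$ for all
$r\geq1$. This forces all $b_i$ to vanish, a contradiction.
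\end{proof}

\begin{proof}[Proof of Theorem \ref{t-fix}{\rm(ii)}]
Put $\delta=\ad\xi$, $\tau=\ad a$ and $N=\ff/\K a$, and suppose that the
claim fails. By part (i), $\fn_o^{\xi-\gamma a}=\K a$ for all $\gamma$.
Hence
\begin{equation}\label{e-inj}
\text{$\delta-\gamma\tau-\beta$ is injective on $N$ for all $\beta,\gamma\in\K$.}
\end{equation}

\emph{Step 1. For $r\geq3$, $\delta$ is injective on
$\Sym^rN/\tau\Sym^rN$.}
This space is a direct summand of $N^{\otimes r}/\tau N^{\otimes r}$, so
we may treat the latter. Let $\tau_i,\delta_i$ denote the actions on the
$i$-th factor, and put
\[
R=\K[\tau_1,\dots,\tau_r]/(\tau_1+\dots+\tau_r).
\]
Let $K$ be an algebraic closure of the fraction field of $R$, and let
$K_i\subset K$ be the algebraic closure of $\K(\tau_i)$. By Lemma
\ref{l-double}, $N$ is flat over $\K[\tau]$. So
$N^{\otimes r}/\tau N^{\otimes r}$ is flat over $R$, and it embeds into
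\[
N_1\otimes_K\dots\otimes_KN_r,\qquad N_i=N\otimes_{\K[\tau_i]}K .
\]
Suppose that $\delta=\sum\delta_i$ is not injective on this space. By
Lemma \ref{l-tensor} there are eigenvalues $\lambda_i\in K$ of $\delta_i$
on $N_i$ with $\sum\lambda_i=0$. Since $\delta_i$ is defined over
$\K(\tau_i)$, the same lemma, applied over this field to an eigenvector,
shows that multiplication by $\lambda_i$ preserves a nonzero finite
dimensional $\K(\tau_i)$-subspace of $K$. So $\lambda_i\in K_i$.

Let $\partial$ be the $\K$-derivation of $K$ with $\partial\tau_1=1$,
$\partial\tau_2=-1$ and $\partial\tau_i=0$ for $i\geq3$. It preserves each
$K_i$ and vanishes on $K_i$ for $i\geq3$. Thus
$\partial\lambda_1=-\partial\lambda_2\in K_1\cap K_2$. As $r\geq3$, the
elements $\tau_1,\tau_2$ are algebraically independent, so
$K_1\cap K_2=\K$. Hence $\lambda_1=\gamma\tau_1+\beta$ with
$\beta,\gamma\in\K$. This contradicts \eqref{e-inj}, since $K$ is flat
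over $\K[\tau_1]$.

\emph{Step 2. We have $a\circ a\in\ff+aT+Ta$.}
By Lemma \ref{l-inv}, $\delta$ kills the class of $a\circ a$ in
$T/(aT+Ta)$. By Step 1 and Lemma \ref{l-double}, this class is
represented by an element $y$ of PBW filtration degree at most two. Let
$p\mapsto p^*$ be the anti-automorphism of $T$ equal to $-1$ on $\ff$. It
preserves $aT+Ta$, and $(p\circ q)^*=-q^*\circ p^*$. So
$(a\circ a)^*=-a\circ a$, and the class is also represented by
$(y-y^*)/2\in\ff$.

\emph{Step 3. Passage to leading terms.}
Let $d\geq2$ be the degree of $\bar a$. Choose $q$ of least degree with
$a\circ a-qa\in\ff+aT$. Using ordered monomials in a basis beginning with
$a$, we see that leading terms of elements of $\ff+aT$ lie in
$\ff+\bar aT$. If $\deg q\geq d$, it follows that
$\bar q\bar a\in\ff+\bar aT$. By Lemma \ref{l-double} we then have
$\bar q=f+\bar ap$ with homogeneous $f\in\ff$ and $p\in T$. Since
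$(f+ap)a\in\ff+aT$, we could replace $q$ by $q-f-ap$, which has smaller
degree. Hence $\deg q<d$, and the component of degree $2d-1$ gives
\[
\bar a\circ\bar a\in[\ff,\ff]+\bar aT+T\bar a .
\]
So $\partial_\phi(\bar a\circ\bar a)\in\bar aT+T\bar a$ for every
$\phi\in V^*$. By Proposition \ref{p-cross}, $w\circ w=0$ for all
$w\in\supp\bar a$. Then $\supp\bar a=0$, which is absurd.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFV} L. Aguirre, G. Felder and A. P. Veselov,
\emph{Gaudin subalgebras and stable rational curves},
Compos. Math. \textbf{147} (2011), 1463--1478.

\bibitem{AFV2} L. Aguirre, G. Felder and A. P. Veselov,
\emph{Gaudin subalgebras and wonderful models},
Selecta Math. (N.S.) \textbf{22} (2016), 1057--1071.

\bibitem{AET} A. Alekseev, B. Enriquez and C. Torossian,
\emph{Drinfeld associators, braid groups and explicit solutions of the
Kashiwara--Vergne equations},
Publ. Math. IH\'ES \textbf{112} (2010), 143--189.

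\bibitem{BLM} J. S. Birman, A. Lubotzky and J. McCarthy,
\emph{Abelian and solvable subgroups of the mapping class groups},
Duke Math. J. \textbf{50} (1983), 1107--1120.

\bibitem{CK} M. Chas and F. Krongold,
\emph{An algebraic characterization of simple closed curves on surfaces
with boundary}, J. Topol. Anal. \textbf{2} (2010), 395--417.

\bibitem{CP} F. R. Cohen and S. Prassidis,
\emph{On injective homomorphisms for pure braid groups, and associated
Lie algebras}, J. Algebra \textbf{298} (2006), 363--370.

\bibitem{Drinfeld} V. G. Drinfeld,
\emph{On quasitriangular quasi-Hopf algebras and on a group that is
closely connected with $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$},
Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem{Gallai} T. Gallai, \emph{Transitiv orientierbare Graphen},
Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 25--66.

\bibitem{Gaudin} M. Gaudin,
\emph{Diagonalisation d'une classe d'hamiltoniens de spin},
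J. Physique \textbf{37} (1976), 1087--1098.

\bibitem{GW} J. Gonz\'alez-Meneses and B. Wiest,
\emph{On the structure of the centralizer of a braid},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 729--757.

\bibitem{IKR} A. Ilin, J. Kamnitzer and L. Rybnikov,
\emph{Gaudin models and moduli space of flower curves}, arXiv:2407.06424.

\bibitem{Kohno} T. Kohno,
\emph{S\'erie de Poincar\'e--Koszul associ\'ee aux groupes de tresses
pures}, Invent. Math. \textbf{82} (1985), 57--75.

\bibitem{Massuyeau} G. Massuyeau,
\emph{Formal descriptions of Turaev's loop operations},
Quantum Topol. \textbf{9} (2018), 39--117.

\bibitem{Reutenauer} C. Reutenauer, \emph{Free Lie algebras},
Oxford University Press, 1993.

\bibitem{Turaev} V. G. Turaev,
\emph{Intersections of loops in two-dimensional manifolds},
Mat. Sb. \textbf{106(148)} (1978), 566--588.

\bibitem{Vinberg} E. B. Vinberg,
\emph{On certain commutative subalgebras of a universal enveloping
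algebra}, Math. USSR-Izv. \textbf{36} (1991), 1--22.
\end{thebibliography}

\end{document}
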